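# Persuasion with type reporting without enumerating type profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castiglioni, Marchesi and Gatti showed how to persuade many binary-action receivers who report their types. Their running time is polynomial in the support of the type distribution, which is exponential even for independent types. For submodular utilities they obtain $(1-1/e)\,\mathrm{OPT}-\varepsilon$. We obtain at least $(1-1/e)\,\mathrm{OPT}$ in polynomial time, with no additive loss, no dependence on the support, and any number of actions. This holds for independent types and, more generally, under conditional sampling access. For an arbitrary unknown distribution, we give polynomial-time algorithms that use $O(M\log\ell/\varepsilon^2)$ samples, where $M$ is the *sum* of the receivers' numbers of types and $\ell$ is the number of actions. The corresponding online regret is $O(\sqrt{MT\log\ell})$. We prove matching lower bounds for approaching the optimum. All our menus are exactly incentive compatible.

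## 1. Model

A state $\theta$ is drawn from a known full-support prior $\mu$ on a finite set $\Theta$. Receiver $r\in[n]$ has a set $A_r$ of at most $\ell$ actions, where $\ell\ge2$, and a type set $K_r$. Type $\kappa$ gets payoff $u^{r,\kappa}_\theta(b)\in[0,1]$ from action $b$, so there are no externalities. The type profile $k$ has law $\lambda$ and is independent of $\theta$. The sender gets $f_\theta(a)\in[0,1]$ from the action profile $a\in A=\prod_rA_r$. Put $M=\sum_r|K_r|$.

The functions $f_\theta$ are given by value oracles. "Polynomial" means polynomial in $M,\ell,|\Theta|$ and the bit length of the data and oracle values. A draw from an explicit rational distribution counts as one step.

**Menus.** A menu $x$ gives the probability $x_{r,\kappa,\theta,b}$ of recommending $b$ to receiver $r$ in state $\theta$ after the report $\kappa$. Let $X$ be the set of menus such that, for all $r$ and all $\kappa,\kappa'\in K_r$,
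$$
\sum_{\theta,b}\mu_\theta x_{r,\kappa,\theta,b}\,u^{r,\kappa}_\theta(b)\ \ge\ \sum_b\max_{b'}\sum_\theta\mu_\theta x_{r,\kappa',\theta,b}\,u^{r,\kappa}_\theta(b').
$$
These constraints express obedience ($\kappa'=\kappa$) and truthfulness. The polytope $X$ contains full revelation. It has a polynomial-size description, with one auxiliary variable for each maximum. As usual, any menu of signaling schemes reduces to such a direct menu by composing the signal with each type's response to it.

**Couplings.** After the reports, the sender may correlate the recommendations, but must respect the promised marginals. Let $E=\{(r,b):b\in A_r\}$, and identify a profile $a$ with its $n$ pairs. For $w\in\mathbb R^E$, write $w(a)=\sum_{v\in a}w_v$.

For a tuple $p\in[0,1]^E$ of marginal distributions, let $f^+(p)$ be the maximum of $f(\pi):=\mathbb E_{a\sim\pi}f(a)$ over couplings $\pi$ of $p$. The function $f^+$ is concave. Put
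$$
x[k,\theta]=(x_{r,k_r,\theta,b})_{(r,b)\in E},\qquad
V_k(x)=\sum_\theta\mu_\theta f_\theta^+(x[k,\theta]),\qquad
\mathrm{OPT}=\max_{x\in X}\mathbb E_{k\sim\lambda}V_k(x).
$$
A *strategy* is a menu $x\in X$ together with a polynomial-time, possibly randomized, rule that maps $(k,\theta)$ to a coupling of $x[k,\theta]$.

**Utility classes.** The *binary setting* is that of [1]: $A_r=\{0,1\}$, and $f_\theta$ is a monotone function of the set of receivers playing 1, with $f_\theta(\varnothing)=0$. There, OPT is the benchmark of [1]. We extend its three utility classes to more actions.

- **Supermodular:** each $A_r$ is totally ordered, and $f(a\vee a')+f(a\wedge a')\ge f(a)+f(a')$.
- **Anonymous:** the receivers share an action set of constant size, and $f$ depends only on how many take each action.
- **Submodular:** the oracle evaluates a monotone submodular $f:2^E\to[0,1]$ with $f(\varnothing)=0$. In the binary setting, the pairs $(r,0)$ are null elements.

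We write $f(v\mid S)=f(S\cup\{v\})-f(S)$. In the binary setting, $f$ has *curvature* at most $\chi$ if $f(r\mid[n]\setminus\{r\})\ge(1-\chi)f(\{r\})$ for all $r$. One can always take $\chi=1$.

## 2. Previous and new results

The best previous results I know all concern the binary setting.

- Castiglioni, Marchesi and Gatti [1], extending Dughmi and Xu [2], take the support of $\lambda$ as an explicit list. In time polynomial in its length, they solve the supermodular and anonymous cases exactly. For submodular utilities they obtain $(1-1/e)\mathrm{OPT}-\varepsilon$ in expectation. They leave sample access and online learning open.
- Bernasconi et al. [3] obtain $O(\sqrt T)$ regret with type reporting for supermodular and anonymous utilities. Their multi-receiver bounds depend polynomially on the number of possible type profiles.
- Castiglioni et al. [4] obtain sublinear $(1-1/e)$-regret for submodular utilities without reports, with constantly many types per receiver. Their regret also depends polynomially on the number of profiles.
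- Babichenko and Barman [5] show that, for submodular utilities, any constant ratio above $1-1/e$ is NP-hard even with known types.

Say that we have *conditional access* to $\lambda$ if we know each $\Pr[k_r=\kappa]$ and can sample $k$ conditioned on $k_r=\kappa$. Explicit lists, independent types, mixtures of product distributions and Markov chains all provide this.

**Theorem 1.** Let the sender's utilities be submodular.

(a) For any number of actions, given conditional access to $\lambda$, a polynomial-time algorithm returns a strategy of expected value at least
$$\Big(1-\frac1e+\frac1{7n}\Big)\mathrm{OPT}.$$

(b) In the binary setting with curvature at most $\chi$, given $\lambda$ as a list, a *deterministic* algorithm returns a strategy of value at least
$$\big(1-\chi(1-1/n)^n\big)\mathrm{OPT}.$$
Its running time is polynomial in the instance and the list.

The next result uses the following primitive. For $\alpha\in(0,1]$, an *$\alpha$-demand oracle* for $f$ takes $w\in\mathbb Q^E$ and returns $a\in A$ with
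$$f(a)-w(a)\ge\alpha f(a')-w(a')\quad\text{for all }a'\in A.$$
A randomized oracle may fail with probability $\delta$, at a cost polynomial in $\log(1/\delta)$. Section 3 gives polynomial-time oracles with $\alpha=1$ for supermodular and anonymous utilities, and with $\alpha>1-1/e$ for submodular utilities.

In the online problem, profiles $k^1,\dots,k^T$ are fixed arbitrarily. In round $t$ the sender posts $x_t\in X$, receives the reports $k^t$, and chooses couplings. Let $U_t$ be the resulting payoff, averaged over the state and the recommendations. The *$\alpha$-regret* is $\alpha\max_{x\in X}\sum_tV_{k^t}(x)-\mathbb E\sum_tU_t$.

**Theorem 2.** Suppose each $f_\theta:A\to[0,1]$ has an $\alpha$-demand oracle. For every rational $\eta\in(0,1]$ there is an online algorithm, with running time polynomial in the instance and $T$, such that
$$
(1+\eta)\,\mathbb E\sum_tU_t\ \ge\ \alpha\max_{x\in X}\sum_tV_{k^t}(x)-\frac{M\ln\ell}{\eta}-1. \tag{1}
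$$
Consequently:

(a) $\alpha$-regret $O(\sqrt{MT\log\ell})$ is achievable.

(b) For any $\lambda$, $O(M\log\ell/\varepsilon^2)$ samples suffice to compute a strategy of expected value at least $\alpha\,\mathrm{OPT}-\varepsilon$, in time polynomial in the instance and $1/\varepsilon$.

Neither rate depends on the number of states or of type profiles. If running time is ignored, $\alpha=1$ is available for every bounded utility. For $\alpha=1$, both rates are optimal.

**Theorem 3.** On the following instances, every algorithm that uses $T$ samples loses $\Omega(\min\{1,\sqrt{M\log\ell/T}\})$ against OPT in expectation, for some $\lambda$. Every online algorithm has worst-case $1$-regret $\Omega(\min\{T,\sqrt{MT\log\ell}\})$.

(a) For all $n,s\ge1$: a binary instance with $n$ receivers, $2s+1$ types each, and at most $2s$ states. The sender's utility can be OR (submodular and anonymous) or AND (supermodular and anonymous).

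(b) For all $\ell=2^h$ and $M\ge3h$: a submodular instance with two receivers.

For multiplicative guarantees with independent types, the two classes that [1] solves exactly behave differently.

**Theorem 4.** Consider the binary setting with independent types of known laws.

(a) For anonymous utilities, expected value $(1-\varepsilon)\mathrm{OPT}$ is achievable in time polynomial in the instance and $1/\varepsilon$.

(b) For supermodular utilities, no algorithm with polynomially many value queries achieves a constant ratio above $3/4$.

Finally, the method also improves the result of [4].

**Theorem 5.** For submodular utilities, $(1-1/e)$-regret $O(\sqrt{MT\log\ell})$ is achievable in polynomial time with signals that are independent given the state. With constantly many types per receiver, this also holds without type reporting. In that model the profile is revealed after the round, and the benchmark is the best fixed private signaling scheme.

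**Method and credit.** Approximately solving a sampled instance, and then approximately coupling each new profile, could lose the factor $\alpha$ twice. We instead compute each coupling together with dual prices that bound the value of *every other* menu. The prices lie in $[0,1]$, and their expected total is essentially at most the payoff collected. This gives the optimal rate.

Second-stage duals serve as subgradients in Shmoys and Swamy [6], and [3] uses regularized learning over menus. Harvey, Liaw and Soma [7] use first-order regret bounds for online submodular maximization. The ellipsoid method with approximate separation is classical and was applied to persuasion in [4]. The importance sampling is in the spirit of Karp, Luby and Madras [8]. Other ingredients are credited where they appear.

## 3. Demand oracles

**Lemma 6.** There are polynomial-time $\alpha$-demand oracles with:

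1. $\alpha=1$, deterministic, for supermodular or anonymous $f$;
2. $\alpha=1-\chi(1-1/n)^n$, deterministic, for binary submodular $f$ of curvature at most $\chi$;
3. $\alpha=1-1/e+1/(6n)$, randomized, for submodular $f$.

*Proof of 1.* The supermodular case is submodular minimization over a ring family [9, §10.3]: encode each action by its initial segment. In the anonymous case, enumerate the at most $(n+1)^\ell$ count vectors and solve a minimum-cost assignment problem for each.

*Proof of 2.* We use the distorted greedy algorithm of Harshaw et al. [10]. Let $g$ be monotone submodular on $[n]$ with $g(\varnothing)=0$. Let $c\ge0$ be a cost vector and $q=1-1/n$.

Start with $S_0=\varnothing$. At step $j=0,\dots,n-1$, find $r$ maximizing $q^{n-j-1}g(r\mid S_j)-c_r$, and add it if this quantity is positive. Let $\Delta_j$ be the positive part of the maximum. For every $O\subseteq[n]$,
$$
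n\Delta_j\ge\sum_{r\in O}\big(q^{n-j-1}g(r\mid S_j)-c_r\big)\ge q^{n-j-1}\big(g(O)-g(S_j)\big)-c(O).
$$
Hence step $j$ increases the potential $q^{n-j}g(S_j)-c(S_j)$ by
$$
\Delta_j+\tfrac1nq^{n-j-1}g(S_j)\ \ge\ \tfrac1n\big(q^{n-j-1}g(O)-c(O)\big).
$$
Summing gives $g(S_n)-c(S_n)\ge(1-q^n)g(O)-c(O)$. If some costs are negative, run the algorithm with their positive parts and then add all negative-cost elements. The same inequality follows by monotonicity.

Now use the decomposition of [11]. Put $h(S)=\sum_{r\in S}f(r\mid[n]\setminus\{r\})$. Then $g=f-h$ is monotone submodular, and $h\ge(1-\chi)f$. Apply the above with $c_r=w_{r,1}-w_{r,0}-h(\{r\})$. Since $(1-q^n)g+h\ge(1-\chi q^n)f$, this is the required oracle.

*Proof of 3.* We use a theorem of Sviridenko, Vondrák and Ward [11, Theorem 3.1]. Fix a constant $\xi>0$. Given a nonnegative monotone submodular $g$, a linear $w$ and a matroid, a polynomial-time algorithm finds, with high probability, a base $S$ such that
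$$
g(S)-w(S)\ge(1-1/e)g(O)-w(O)-\xi\max_v\max\{g(\{v\}),|w_v|\}
$$
for every base $O$. Repeating and keeping the best output reduces the failure probability exponentially. Take $\xi=1/e-1/6$.

Shift each receiver's prices so that their minimum is zero; this does not change the oracle's task. Call $S\subseteq E$ *partial* if it contains at most one pair per receiver. Completing a partial set with zero-price actions cannot decrease $f-w$.

Let $O$ maximize $\alpha f-w$ over partial sets. If $O=\varnothing$, the empty set suffices. Otherwise every $v\in O$ has $w_v\le f(\{v\})$, since deleting a violating element would improve $O$. Guess the element $v^*\in O$ with the largest singleton value $\nu$. By subadditivity, $\nu\ge f(O)/n$.

For every other receiver, keep the pairs with $w_v\le f(\{v\})\le\nu$, and add a free null element. Apply the theorem to this partition matroid and to $g(S)=f(S\cup\{v^*\})-\nu$. Adding $v^*$ to the output gives a partial set $S'$ with
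$$
f(S')-w(S')\ \ge\ \nu+(1-1/e)(f(O)-\nu)-w(O)-\xi\nu\ \ge\ \alpha f(O)-w(O).
$$
Return the completion of the best candidate over all guesses and the empty set. ∎

## 4. Couplings with prices

Let $X'$ be a nonempty polytope of menus with a polynomial-size description. Let $J$ be a list of pairs $j=(k,\theta)$, with weights $\omega_j\ge0$ summing to 1. Write $f_j=f_\theta$ and $p_j(x)=x[k,\theta]$. For $y=(c_j,w_j)_{j\in J}$ with $c_j\in[0,1]$ and $w_j\in[0,1]^E$, define
$$
D(y)=\max_{x\in X'}\sum_j\omega_j\big(c_j+\langle w_j,p_j(x)\rangle\big).
$$

**Lemma 7.** Given $\alpha$-demand oracles, in time polynomial in the input and $\log(1/\delta)$ one can find $x\in X'$, couplings $\pi_j$ of $p_j(x)$ with polynomial support, and $y$ as above, such that:

(i) $\sum_j\omega_jf_j(\pi_j)\ge D(y)-\delta$;

(ii) unless an oracle call fails, $c_j+w_j(a)\ge\alpha f_j(a)$ for all $j$ and all $a\in A$.

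*Proof.* For lists $B_j\subseteq A$, let $\mathrm{LP}(B)$ be the maximum of $\sum_j\omega_j\sum_a\pi_j(a)f_j(a)$. The variables are $x\in X'$ and nonnegative measures $\pi_j$ on $B_j$, each with mass at most 1 and marginals at most $p_j(x)$.

Any such $\pi_j$ can be completed to a coupling. Indeed, the residual marginals are nonnegative and have equal total mass. Repeatedly pick one action of positive residual mass for each receiver, and give that profile the least of these masses. This adds at most $|E|$ profiles. It does not decrease the value, because $f_j\ge0$.

Let $Y(B)$ be the set of $y$ in the unit box with $c_j+w_j(a)\ge f_j(a)$ for all $j$ and $a\in B_j$. For fixed $x$, apply LP duality to each packing problem. Truncating dual variables at 1 preserves feasibility, because $f_j\le1$. The minimax theorem then gives
$$\mathrm{LP}(B)=\min_{y\in Y(B)}D(y).$$

The ellipsoid method decides in polynomial time whether a polytope is nonempty, given a separation oracle and a polynomial bound on the bit length of its inequalities [9, Theorem 6.4.1]. Start with empty lists $B_j$. To test a threshold $\tau$, run the method and answer each query $y$ as follows.

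- If $y$ is outside the box or $D(y)>\tau$, return a violated inequality. In the second case it comes from an optimal vertex of $X'$.
- Otherwise call each demand oracle at $w_j$. If some answer $a$ has $f_j(a)-w_j(a)>c_j$, add $a$ to $B_j$ and return that inequality.
- Otherwise stop and *accept* $y$.

An accepted point satisfies (ii) and $D(y)\le\tau$. If no point is accepted, every answer was valid for the polytope $\{y\in Y(B):D(y)\le\tau\}$, where $B$ denotes the lists at the end of the test. This polytope is then empty, so $\mathrm{LP}(B)>\tau$.

The point with $c_j=1$ and $w_j=0$ is acceptable at $\tau=1$, and $\mathrm{LP}(B)\ge0$. Bisect on $[0,1]$, keeping all generated profiles. We obtain polynomial-size lists and an accepted $y$ with $\mathrm{LP}(B)\ge D(y)-\delta$. Solve $\mathrm{LP}(B)$ and complete its solution to couplings. ∎

**Proof of Theorem 1(b).** Take $X'=X$, weights $\omega_{k,\theta}=\lambda_k\mu_\theta$, and the oracle of Lemma 6(2). Averaging (ii) over the couplings of an optimal strategy gives $D(y)\ge\alpha\,\mathrm{OPT}$. Therefore $\mathrm{LP}(B)\ge\alpha\,\mathrm{OPT}-\delta$.

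Both $\mathrm{LP}(B)$ and $\mathrm{OPT}=\mathrm{LP}(A,\dots,A)$ are values of LPs in nonnegative variables, with polynomially many other constraints and coefficients of polynomial bit length. Considering basic solutions shows that their denominators are at most $2^L$, for a polynomial $L$ independent of $B$. The number $\alpha$ is rational, with a denominator $Q$ of polynomial bit length. Choosing $\delta<2^{-2L}/Q$ forces $\mathrm{LP}(B)\ge\alpha\,\mathrm{OPT}$. ∎

Index menu coordinates by $i=(r,\kappa,\theta,b)$, and let $N$ be their number. Write $\mu_i=\mu_\theta$ and $\langle g,x\rangle_\mu=\sum_i\mu_ig_ix_i$.

**Lemma 8 (the priced rule).** Given a rational menu $x$, a profile $k$ and $\delta>0$, one can compute couplings $\pi_\theta$ of $x[k,\theta]$ and a vector $g\in[0,1]^N$ such that, with $U=\sum_\theta\mu_\theta f_\theta(\pi_\theta)$,
$$\langle g,x\rangle_\mu\le U+\delta, \tag{2}$$
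$$\alpha V_k(x')\le\mathbb E\big[U+\langle g,x'-x\rangle_\mu\big]+\delta\quad\text{for every menu }x'. \tag{3}$$
The time is polynomial in the input and $\log(1/\delta)$. The entries of $g$ lie on a dyadic grid that depends only on $n$ and $\delta$.

*Proof.* For each $\theta$, apply Lemma 7 with $X'=\{x\}$, $J=\{(k,\theta)\}$ and accuracy $\delta/3$. Write $p=x[k,\theta]$. We get
$$c+\langle w,p\rangle\le f_\theta(\pi_\theta)+\delta/3,\qquad c\ge0.$$
If no oracle call fails, then for all marginals $p'$,
$$
\alpha f_\theta^+(p')\le c+\langle w,p'\rangle\le f_\theta(\pi_\theta)+\langle w,p'-p\rangle+\delta/3 .
$$
Round $w$ down to a dyadic grid of mesh at most $\delta/(3n)$. This preserves the first inequality and costs at most $\delta/3$ in the second. An oracle failure can violate the second by at most $n+1$, so make the total failure probability at most $\delta/(3n+3)$.

Set $g_{r,k_r,\theta,b}=w_{r,b}$, and set the coordinates of unreported types to zero. Averaging over $\theta$ gives (2) and (3). ∎

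## 5. Proof of Theorem 2

Put $\Lambda=M\ln\ell$ and $\delta=1/(4T)$. For menus $x,z$, define
$$
H(x)=-\sum_i\mu_ix_i\ln x_i\in[0,\Lambda],\qquad
\mathrm{KL}(x\|z)=\sum_i\mu_ix_i\ln(x_i/z_i).
$$
Let
$$\Psi_t(x)=H(x)+\eta\sum_{t'<t}\langle g_{t'},x\rangle_\mu,$$
and let $z_t$ maximize $\Psi_t$ over $X$.

**Algorithm.** In round $t$, post a rational $x_t\in X$ with $\Psi_t(x_t)\ge\Psi_t(z_t)-\rho$, where $\rho=\delta^2/(2M)$. After the reports, apply the priced rule to $(x_t,k^t)$. Use its couplings, and call its vector $g_t$.

To compute $x_t$, approximate $-y\ln y$ on $[0,1]$ within $\rho/(2M\ell)$ by a minimum of polynomially many rational affine functions, and solve the resulting LP over $X$. Thus $x_t$ is exactly feasible. Bit lengths stay polynomial because all $g_t$ lie on one grid.

**Analysis.** The vector $(\mu_ix_i/M)_i$ is a probability distribution. Maximizing $\Psi_t$ minimizes its relative entropy to a fixed positive distribution, over a convex set. The Pythagorean inequality for relative entropy [12, Theorem 11.6.1] therefore gives
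$$\Psi_t(x)\le\Psi_t(z_t)-\mathrm{KL}(x\|z_t)\quad\text{for all }x\in X. \tag{4}$$
In particular $\mathrm{KL}(x_t\|z_t)\le\rho$. By Pinsker's inequality,
$$\sum_i\mu_i|x_{t,i}-z_{t,i}|\le\sqrt{2M\rho}=\delta. \tag{5}$$

Apply the scalar inequality $\gamma x-x\ln(x/z)\le ze^\gamma-x$ in each coordinate, with $\gamma=\eta g_{t,i}$. Every menu has $\sum_i\mu_ix_i=M$, and $\eta g_{t,i}\in[0,\eta]\subseteq[0,1]$. So
$$
\eta\langle g_t,x\rangle_\mu-\mathrm{KL}(x\|z_t)\le\sum_i\mu_iz_{t,i}\big(e^{\eta g_{t,i}}-1\big)\le(\eta+\eta^2)\langle g_t,z_t\rangle_\mu .
$$
Taking $x=z_{t+1}$ and using (4) gives
$$\Psi_{t+1}(z_{t+1})\le\Psi_t(z_t)+(\eta+\eta^2)\langle g_t,z_t\rangle_\mu.$$
Also $\Psi_1(z_1)\le\Lambda$, and $\Psi_{T+1}(z_{T+1})\ge\eta\sum_t\langle g_t,x\rangle_\mu$ for every $x\in X$. Telescoping and using (5),
$$
\sum_t\langle g_t,x-x_t\rangle_\mu\le\frac\Lambda\eta+\eta\sum_t\langle g_t,x_t\rangle_\mu+2\delta T .
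$$
Combining this with (2) and (3) yields
$$
\alpha\sum_tV_{k^t}(x)\le(1+\eta)\,\mathbb E\sum_tU_t+\frac\Lambda\eta+4\delta T,
$$
which is (1).

For (a), use $U_t\le1$ and take $\eta=\Theta(\sqrt{\Lambda/T})$. If $T<\Lambda$, the trivial bound $T$ suffices.

For (b), run the algorithm on $T$ independent samples. Output $x_t$, for a uniformly random $t$, together with the priced rule. Since $x_t$ is independent of $k^t$, this strategy has expected value $\frac1T\mathbb E\sum_tU_t$. Since $\mathbb E\max_x\sum_tV_{k^t}(x)\ge T\cdot\mathrm{OPT}$, that value is at least $\alpha\,\mathrm{OPT}-O(\sqrt{\Lambda/T})$. ∎

## 6. Multiplicative guarantees

OPT may be exponentially small, so an additive bound does not give Theorem 1(a). We reweight the profiles and rescale the menu coordinates.

Compute $m_i=\max_{x\in X}x_i$ by linear programming. Let $x^\circ\in X$ be the average of the $N$ maximizers, so that $x^\circ_i\ge m_i/N$.

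**Lemma 9.** Suppose each $f_\theta$ has an $\alpha$-demand oracle. Let $s(k)$ be computable in polynomial time, and let $C\ge1$ be known, with
$$V_k(x)\le s(k)\quad\text{for all }k\text{ and }x\in X,\qquad Z:=\mathbb E_\lambda s(k)\le C\cdot\mathrm{OPT}.$$
Suppose we can sample from the law $\lambda_ks(k)/Z$. Then for $\varepsilon\in(0,1)$, expected value $(\alpha-3\varepsilon)\mathrm{OPT}$ is achievable in time polynomial in the instance, $C$ and $1/\varepsilon$. (If $Z=0$, every strategy is optimal.)

*Proof.* Let $X'=(1-\varepsilon)X+\varepsilon x^\circ$. By concavity and nonnegativity, some $x^*\in X'$ has $\mathbb E_\lambda V_k(x^*)\ge(1-\varepsilon)\mathrm{OPT}$. Drop the coordinates with $m_i=0$, and rescale by $y_i=x_i/m_i$. This maps $X'$ to a polytope $Y\subseteq[\varepsilon/N,1]^{N'}$ with $N'\le N$. Let $y^*$ be the image of $x^*$.

In round $t$, let $y_t$ be the Euclidean projection of $\eta\sum_{t'<t}G_{t'}$ onto $Y$, and let $x_t$ be the corresponding menu. The projection is a convex quadratic program, so it can be computed exactly in polynomial time.

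Draw $k^t$ from the reweighted law. Apply the priced rule with accuracy $\delta(k^t)=\varepsilon s(k^t)/C$, obtaining $U_t$ and $g_t$. Set
$$G_{t,i}=\mu_im_ig_{t,i}/s(k^t).$$
Bit lengths stay polynomial because the grid of $g_t$ does not depend on $x_t$. By (2) and $U_t\le V_{k^t}(x_t)\le s(k^t)$,
$$
\|G_t\|_2\le\|G_t\|_1\le\frac N\varepsilon\cdot\frac{\langle g_t,x_t\rangle_\mu}{s(k^t)}\le\frac{2N}\varepsilon .
$$
Take $\eta=\varepsilon^3/(8CN^2)$ and $T=\lceil8C^2N^3/\varepsilon^4\rceil$. The standard bound for follow-the-regularized-leader with a quadratic regularizer [13, Theorem 2.11] gives
$$
\sum_t\langle G_t,y^*-y_t\rangle\le\frac{\|y^*\|_2^2}{2\eta}+\eta\sum_t\|G_t\|_2^2\le\frac{\varepsilon T}C .
$$
Divide (3) by $s(k^t)$ and average over $t$:
$$
\frac1T\sum_t\mathbb E\,\frac{\alpha V_{k^t}(x^*)-U_t}{s(k^t)}\le\frac{2\varepsilon}C .
$$
Multiplying by $Z$ turns these expectations into expectations under $\lambda$. Profiles with $s(k)=0$ have value zero under every strategy, and may be coupled arbitrarily. So a uniformly random $x_t$, with the priced rule at accuracy $\delta(k)$, has expected value at least
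$$\alpha(1-\varepsilon)\mathrm{OPT}-2\varepsilon Z/C\ \ge\ (\alpha-3\varepsilon)\mathrm{OPT}.\qquad∎$$

**Proof of Theorem 1(a).** Define
$$
s_r(\kappa)=\sum_{\theta,b}\mu_\theta\,m_{r,\kappa,\theta,b}\,f_\theta(\{(r,b)\}),\qquad s(k)=\sum_rs_r(k_r).
$$
Subadditivity gives $V_k(x)\le s(k)$. The mean $Z$ is a sum of $N$ terms
$$\Pr[k_r=\kappa]\,\mu_\theta\,m_{r,\kappa,\theta,b}\,f_\theta(\{(r,b)\}).$$
Each term is at most OPT: by monotonicity, the menu maximizing that coordinate earns at least this much. So we may take $C=N$.

To sample from the reweighted law, choose $(r,\kappa)$ with probability $\Pr[k_r=\kappa]s_r(\kappa)/Z$, and draw $k$ conditioned on $k_r=\kappa$. Apply Lemma 9 with the oracle of Lemma 6(3) and $\varepsilon=1/(126n)$. The ratio follows from $\frac1{6n}-\frac1{42n}=\frac1{7n}$. ∎

**Proof of Theorem 4(a).** Identify binary marginals with the vector $p\in[0,1]^n$ of probabilities of action 1. The Lovász extension
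$$f^L(p)=\int_0^1f(\{r:p_r\ge\tau\})\,d\tau$$
is monotone and positively homogeneous, and it is the value of a coupling of $p$.

Order the receivers so that $p_1\ge\dots\ge p_n$. Under any coupling, the largest index playing 1 equals $j$ with probability at most $p_j$. Also $p_jf([j])\le f^L(p)$. Hence
$$f^L(p)\le f^+(p)\le\sum_jp_jf([j])\le nf^L(p).$$
Take $s(k)=n\sum_\theta\mu_\theta f^L_\theta\big((m_{r,k_r,\theta,1})_r\big)$. Then $V_k(x)\le s(k)\le nNV_k(x^\circ)$, so $C=nN$ works.

We can sample the reweighted law one receiver at a time if we can compute $\mathbb E[s(k)\mid k_1,\dots,k_j]$. For fixed $\theta$ and $\tau$, the set $\{r:m_{r,k_r,\theta,1}\ge\tau\}$ has independent memberships under this conditioning. Dynamic programming gives the law of its size, and hence the mean of the anonymous function $f_\theta$. This law changes at no more than $M$ values of $\tau$, so the integral can be computed exactly. Apply Lemma 9 with $\alpha=1$ and $\varepsilon/3$. ∎

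## 7. Lower bounds

### A two-type gadget

Let $\beta=\beta(\theta)$ be a uniform bit. Consider two types $\mathsf P$ and $\mathsf N$. Action 0 pays both of them $1/2$. Action 1 pays $\beta/2$ to $\mathsf P$ and $\beta$ to $\mathsf N$. Let $P_j$ and $N_j$ be their probabilities of playing 1 given $\beta=j$, and put $\tau=P_1$.

Obedience forces $P_0=0$. Type $\mathsf N$ earns $1/2+(N_1-N_0)/4$, and could earn $1/2+\tau/4$ by imitating $\mathsf P$. Therefore every $x\in X$ satisfies
$$P_0=0,\qquad P_1=\tau,\qquad N_0\le1-\tau,\qquad N_1\le1. \tag{6}$$
Two choices give equality throughout:

- *Reveal* tells both types to play $\beta$, and has $\tau=1$.
- *Hide* tells $\mathsf P$ to play 0 and $\mathsf N$ to play 1, and has $\tau=0$.

### Proof of Theorem 3

We use Assouad's method [14]. Suppose an instance has $2d$ distinct profiles $k^{j,\pm}$, $j\in[d]$, and constants $c_+,c_-$ and $\Delta>0$ with the following property. Every $x\in X$ determines a vector $\tau\in[0,1]^d$ with
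$$V_{k^{j,+}}(x)\le c_++\Delta\tau_j,\qquad V_{k^{j,-}}(x)\le c_--\Delta\tau_j, \tag{7}$$
and every $\tau\in\{0,1\}^d$ is realized by a menu attaining equality throughout.

Let $\gamma=\frac13\min\{1,\sqrt{d/T}\}$. For $\sigma\in\{\pm1\}^d$, define $\lambda_\sigma(k^{j,\pm})=(1\pm\gamma\sigma_j)/(2d)$. By (7), a menu's value under $\lambda_\sigma$ is at most $C_\sigma+\frac{\Delta\gamma}d\sum_j\sigma_j\tau_j$, where $C_\sigma$ does not depend on the menu. Its loss against OPT is therefore at least
$$\frac{\Delta\gamma}d\sum_j\big|\tau_j-\mathbf 1[\sigma_j=1]\big|.$$

If $\sigma$ and $\sigma'$ differ in one coordinate, the relative entropy between their laws is $\frac\gamma d\ln\frac{1+\gamma}{1-\gamma}\le3\gamma^2/d$. By Pinsker's inequality, the laws of $T$ samples have total variation distance at most $\sqrt{1/6}<1/2$. For uniformly random $\sigma$, each summand above then has expectation at least $1/4$. The expected loss is thus at least
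$$\frac\Delta{12}\min\{1,\sqrt{d/T}\}.$$
For the online claim, draw the profiles independently from $\lambda_\sigma$. Each menu depends on fewer than $T$ samples, so every round incurs this expected loss. It remains to build instances satisfying (7) with constant $\Delta$ and $d=\Omega(M\log\ell)$.

**(a)** Let $\theta$ be uniform on $\mathbb F_2^h$, with $h$ minimal such that $2^h>s$. Choose distinct nonzero linear forms $\beta_1,\dots,\beta_s$. These are pairwise independent uniform bits.

Each receiver has types $\mathsf P_j$ and $\mathsf N_j$ for each $\beta_j$, and one dummy type. The dummy has a strictly dominant action: 0 if the sender's utility is OR, and 1 if it is AND.

In the profile $k^{(r,j),+}$, receiver $r$ has type $\mathsf P_j$ and all others are dummies. Define $k^{(r,j),-}$ likewise with $\mathsf N_j$. In these profiles the sender's payoff is the probability that $r$ plays 1. So (6) gives (7) with $c_+=0$, $c_-=1$, $\Delta=1/2$ and $d=ns\ge M/3$.

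Any choice of Reveal or Hide for each $(r,j)$ is a menu in $X$. Indeed, by pairwise independence, the recommendations for types outside pair $j$ carry no information about $\beta_j$. Under Reveal, both types of the pair already get their full-information payoff. Under Hide, no report yields information about $\beta_j$, and both types play an action that is optimal under the prior.

**(b)** There is one state. Receiver 1 has action set $\{0,1\}^h$ and $M-2h$ types, each indifferent among all actions. Receiver 2 has $[h]\times\{0,1\}$ as both its type set and its action set, and strictly prefers the action equal to its type. Note that $2h\le\ell$. Put
$$f\big(a,(j,b)\big)=\tfrac34+\tfrac14\mathbf 1[a_j=b].$$

Extend $f$ to $2^E$ by the value $0$ on the empty set, $1/2$ on singletons, $3/4$ on all other pairs, and $1$ on larger sets. The marginal values at sets of size $0$, $1$, $2$ and at least $3$ lie in $\{\frac12\}$, $\{\frac14,\frac12\}$, $\{0,\frac14\}$ and $\{0\}$ respectively. So $f$ is monotone submodular.

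Let $k^{(\kappa,j),+}=(\kappa,(j,1))$ and $k^{(\kappa,j),-}=(\kappa,(j,0))$. Let $\tau_{\kappa,j}$ be the probability that bit $j$ of the recommendation to type $\kappa$ is 1. Then (7) holds with equality for $c_+=3/4$, $c_-=1$ and $\Delta=1/4$, and every binary $\tau$ is feasible. Here $d=(M-2h)h\ge Mh/3$. ∎

### Proof of Theorem 4(b)

Let $\theta\in\{0,1\}$ be uniform. Receiver 0 has the gadget types $\mathsf P$ and $\mathsf N$ for $\beta=\theta$, each with probability $1/2$. Each of the receivers $1,\dots,2h$ independently has strictly dominant action 1 with probability $q=8^{-h}$, and strictly dominant action 0 otherwise. Let $S$ be the set of those who play 1.

Choose a hidden state $\theta^*$ and a hidden $h$-subset $S^*\subseteq[2h]$ uniformly at random. Define
$$
g_\theta(R)=(|R|-h)^++\tfrac12\mathbf 1[\theta=\theta^*,\,R=S^*],\qquad
f_\theta(R)=\frac{\mathbf 1[0\in R]\;g_\theta(R\setminus\{0\})}h .
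$$
The marginal values of $g_\theta$ at sets of size below $h-1$, equal to $h-1$, equal to $h$, and above $h$ lie in $\{0\}$, $\{0,\frac12\}$, $\{\frac12,1\}$ and $\{1\}$ respectively. So $g_\theta$, and hence $f_\theta$, is monotone supermodular.

Let $p^*=\Pr[S=S^*]=q^h(1-q)^h$. As $h\to\infty$,
$$\mathbb E(|S|-h)^+\le h4^hq^{h+1}=o(p^*).$$
Let $y_\theta$ be the probability that receiver 0 plays 1 in state $\theta$. This is fixed by the menu and does not depend on $S$. A strategy therefore has value $\frac{p^*}{4h}(y_{\theta^*}+o(1))$.

By (6), $y_1\le(1+\tau)/2$ and $y_0\le(1-\tau)/2$. Reveal attains $y_1=1$, and Hide attains $y_0=1/2$. So the approximation ratio is at most $(1+\tau)/2+o(1)$ if $\theta^*=1$, and at most $1-\tau+o(1)$ if $\theta^*=0$.

With probability $1-o(1)$, an algorithm making polynomially many queries does not hit $S^*$ before choosing its menu. It then chooses the same $\tau$ as it would without the hidden bonus, and that $\tau$ is independent of $\theta^*$. Averaging the two ratios gives at most $3/4+o(1)$. ∎

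## 8. Proof of Theorem 5

The proof of Theorem 2 uses (2) only in expectation. It therefore suffices to find prices for the product coupling. We use the non-oblivious weighting of Filmus and Ward [15], whose gradient form appears in Zhang et al. [16].

Let $\alpha=1-1/e$, and let $\pi$ be the product coupling of $p$. For $z\in[0,1]$, form $R_z$ by drawing $a\sim\pi$ and keeping each of its pairs independently with probability $z$. Put $\varphi(z)=\mathbb Ef(R_z)$, and let $R_z^{-r}$ be $R_z$ without receiver $r$'s pair. By monotonicity and submodularity,
$$
\varphi'(z)=\sum_{r,b}p_{r,b}\,\mathbb Ef\big((r,b)\mid R_z^{-r}\big)\ \ge\ \sum_{v\in E}p_v\,\mathbb Ef(v\mid R_z).
$$

Now draw $z$ with density $e^{z-1}/\alpha$ on $[0,1]$. Set $c=\alpha f(R_z)\ge0$ and $w_v=\alpha f(v\mid R_z)\in[0,1]$. Then $c+w(a)\ge\alpha f(a)$ for every profile $a$, and
$$
\mathbb E\big[c+\langle w,p\rangle\big]\le\int_0^1e^{z-1}\big(\varphi(z)+\varphi'(z)\big)\,dz=\varphi(1)=f(\pi).
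$$
As in Lemma 8, these inequalities give (3), and (2) in expectation. Representing $z$ and $w$ with $O(\log(n/\delta))$ bits accounts for the error $\delta$. The first claim now follows from Section 5.

Without reports, a direct signal to receiver $r$ is a vector in $A_r^{K_r}$ that gives an obedient recommendation to each type. Such a scheme induces a menu $x$. For constant $|K_r|$, the induced menus form a polytope $X^0$ with a polynomial-size description. Every private signaling scheme inducing $x$ earns at most $V_k(x)$ on the profile $k$.

Run Section 5 over $X^0$. Sending independent signals implements the product coupling without knowing $k$. The profile is needed only after the round, to compute the prices. The same regret bound follows. ∎
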